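\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\fmaj}{fmaj}
\newcommand{\qmult}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fac}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{A Short Proof of Equi-distribution\\
over Descent Classes of Type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adin, Brenti and Roichman proved that length and flag major index have the
same distribution on the signed permutations with a given inverse descent set
and a given last entry. We give a short proof. After multiplication by the
Poincar\'e polynomial of a parabolic subgroup, the inductive step says only
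that moving the first $k$ terms of a geometric sum to its end multiplies the
sum by $q^k$.
\end{abstract}

\section{Introduction}

The inversion number and the major index have the same distribution on the
symmetric group. This theorem of MacMahon~\cite{MM} was proved bijectively by
Foata~\cite{F}. Foata and Sch\"utzenberger~\cite{FS} showed that it remains
true when the descent set of the inverse permutation is prescribed, and Garsia
and Gessel~\cite{GG} obtained the same refinement from a generating function.

In the hyperoctahedral group $B_n$, the two statistics are replaced by the
Coxeter length and the flag major index~\cite{AR,ABR1}. Adin, Brenti and
Roichman~\cite{ABR} extended the Foata--Sch\"utzenberger theorem to this
setting, and showed that the last entry may be prescribed as well
(Theorem~\ref{t.main} below). They write down a product formula and verify it
by induction, once for each statistic and in three cases each time. Their
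appendix has a second proof, which uses the Garsia--Gessel theorem and does not
keep track of the last entry. Foata and Han~\cite{FH} gave a bijective
approach, extending Foata's transformation to signed words; for colored words
see~\cite{FR}.

\bigskip

The proof given here compares the two statistics directly. Like the proof
in~\cite{ABR}, it deletes the last entry and uses induction. The inductive step
then reduces to a statement about length alone (Lemma~\ref{l.shift}). The new
point is that this statement can be lifted, by the standard coset
factorization, from a union of inverse descent classes to the whole group,
where it is evident. Thus no generating function has to be guessed or
evaluated, the three cases merge into one, and no transformation of words has
to be constructed. The product formula of~\cite{ABR} is not used, and follows
afterwards in a few lines.

\bigskip

Section~\ref{s.back} fixes notation and recalls the coset factorization, with
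its proof. The results are stated in Section~\ref{s.main} and proved in
Section~\ref{s.proofs}. Section~\ref{s.final} comments on related arguments and
on type $A$.

\section{Background and Notation}\label{s.back}

\subsection{Notation}

Write $[m,n]:=\{m,m+1,\dots,n\}$ and $[\pm n]:=[-n,n]\setminus\{0\}$, with the
usual order of the integers. For $i\in[\pm n]$ let
\[
r(i):=|\{a\in[\pm n] \mid a>i\}|.
\]
As $i$ decreases from $n$ to $-n$, the number $r(i)$ runs through
$0,1,\dots,2n-1$. The symbol $\chi(P)$ stands for $1$ if $P$ holds and for $0$
otherwise.

Put $[d]_q:=1+q+\dots+q^{d-1}$ and $[d]_q!:=[1]_q[2]_q\cdots[d]_q$. For
$M=\{m_1<\dots<m_t\}\subseteq[0,n-1]$ set $m_0:=0$, $m_{t+1}:=n$ and
\[
\qmult{n}{\Delta M}:=\frac{[n]_q!}{\prod_{s=0}^{t}[m_{s+1}-m_s]_q!}.
\]

\subsection{The Hyperoctahedral Group}

The group $B_n$ consists of the permutations $\sigma$ of $[\pm n]$ that commute
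with negation; $B_0$ is trivial. An \emph{inversion} of $\sigma$ is a pair
$\{a,b\}\subseteq[\pm n]$ with $a<b$ and $\sigma(a)>\sigma(b)$. The set
$\Inv(\sigma)$ of inversions is closed under $\{a,b\}\mapsto\{-a,-b\}$, and we
call the orbits of this map \emph{mirror classes}. The Coxeter length and
descent set have the following standard descriptions
\cite[Propositions 8.1.1 and 8.1.2]{BB}, which the reader may take as
definitions:
\begin{align*}
\ell_B(\sigma)&=\text{the number of mirror classes in }\Inv(\sigma),\\
\Des_B(\sigma)&=\{j\in[0,n-1]\mid \sigma(j)>\sigma(j+1)\},
\qquad\text{where }\sigma(0):=0.
\end{align*}
For a set $A$ of signed permutations write
$A(q):=\sum_{\sigma\in A}q^{\ell_B(\sigma)}$.

Given $M\subseteq[0,n-1]$, cut the chain $[\pm n]$ between $m$ and $m+1$ and
between $-m-1$ and $-m$ for each positive $m\in M$, and cut it between $-1$ and
$1$ if $0\in M$. Call the pieces the \emph{blocks} of $M$. Every partition of
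the chain $[\pm n]$ into intervals that is symmetric under negation arises in
this way. Define
\begin{align*}
X_M&:=\{\sigma\in B_n\mid \Des_B(\sigma^{-1})\subseteq M\}\\
   &\phantom{:}=\{\sigma\in B_n\mid \sigma^{-1}\text{ is increasing on each block}\},\\
W_M&:=\{u\in B_n\mid u(K)=K\text{ for each block }K\}.
\end{align*}
The two descriptions of $X_M$ agree because $\sigma^{-1}$ commutes with
negation; in particular, $\sigma^{-1}(1)>0$ if and only if
$\sigma^{-1}(-1)<\sigma^{-1}(1)$.

The next fact is the usual factorization with respect to a parabolic subgroup
\cite[Proposition 2.4.4]{BB}. Its proof is included for completeness.

\begin{fac}\label{f.coset}
Each $\sigma\in B_n$ is uniquely a product $u\tau$ with $u\in W_M$ and
$\tau\in X_M$, and then $\ell_B(\sigma)=\ell_B(u)+\ell_B(\tau)$.
\end{fac}

\begin{proof}
We need $\tau^{-1}$ to map each block $K$ increasingly onto $\sigma^{-1}(K)$.
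Exactly one permutation $\tau$ of $[\pm n]$ does this. It lies in $B_n$, since
$a\mapsto-\tau(-a)$ has the same property. Now $u=\sigma\tau^{-1}$ changes the
relative order of two values only if they lie in one block, whereas $\tau^{-1}$
does so only if they lie in different blocks. Hence $\Inv(\sigma)$ is the
disjoint union of $\tau^{-1}(\Inv(u))$ and $\Inv(\tau)$. Counting mirror
classes gives the claim.
\end{proof}

\section{Main Results}\label{s.main}

\begin{df}
For $\sigma\in B_n$, the \emph{flag major index} is
\[
\fmaj(\sigma):=\sum_{j=1}^{n-1}2j\,\chi\bigl(\sigma(j)>\sigma(j+1)\bigr)
+\sum_{j=1}^{n}\chi\bigl(\sigma(j)<0\bigr).
\]
\end{df}

Our aim is to prove the main theorem of Adin, Brenti and Roichman.

\begin{thm}[{\cite[Theorem 3.2]{ABR}}]\label{t.main}
For all $n\ge1$, $M\subseteq[0,n-1]$ and $i\in[\pm n]$,
\[
\sum_{\sigma\in X_M,\ \sigma(n)=i}q^{\fmaj(\sigma)}
=\sum_{\sigma\in X_M,\ \sigma(n)=i}q^{\ell_B(\sigma)}.
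\]
\end{thm}

The argument also yields the common value. The three nonzero cases of
\cite[Theorems 4.2 and 4.3]{ABR} are the cases of the following formula in
which the block $K$ is symmetric, positive or negative.

\begin{thm}\label{t.formula}
The sums in Theorem~\ref{t.main} vanish unless $i$ is the largest element of
its block $K$, and in that case they equal
\[
q^{r(i)}\,\frac{[\,|K|\,]_q}{[2n]_q}\,
\qmult{n}{\Delta M}\prod_{j=m_1+1}^{n}(1+q^j).
\]
\end{thm}

The remaining main results of~\cite{ABR} follow.

\begin{cor}[{\cite[Theorems 3.3 and 3.4]{ABR}}]\label{c.classes}
For every $M\subseteq[0,n-1]$,
\[
\sum_{\sigma\in X_M}q^{\fmaj(\sigma)}=\sum_{\sigma\in X_M}q^{\ell_B(\sigma)}
=\qmult{n}{\Delta M}\prod_{j=m_1+1}^{n}(1+q^j).
\]
Moreover, $\fmaj$ and $\ell_B$ are equi-distributed on
$\{\sigma\in B_n\mid\Des_B(\sigma^{-1})=M\}$, whether or not $\sigma(n)$ is
prescribed.
\end{cor}

\section{Proofs}\label{s.proofs}

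For $i\in[\pm n]$, let $a\mapsto a'$ be the increasing bijection from
$[\pm n]\setminus\{i,-i\}$ to $[\pm(n-1)]$. Deleting the last entry means
passing from $\sigma\in B_n$ with $\sigma(n)=i$ to the element
$\sigma'\in B_{n-1}$ given by $\sigma'(j):=\sigma(j)'$. For fixed $i$ this is a
bijection onto $B_{n-1}$, and
\begin{equation}\label{e.length}
\ell_B(\sigma)=\ell_B(\sigma')+r(i).
\end{equation}
Indeed, the inversions of $\sigma$ that avoid $\pm n$ are those of $\sigma'$.
Each remaining mirror class has exactly one member of the form $\{a,n\}$, and
such a pair is an inversion if and only if $\sigma(a)>i$.

\begin{lem}\label{l.shift}
Let $U$ be the set of the $k$ largest elements of $[\pm n]$, where
$0\le k\le 2n$. If $U$ is a union of blocks of $M$, then
\[
\sum_{\tau\in X_M}q^{\ell_B(\tau)+2n\chi(\tau(n)\in U)}
=q^k\sum_{\tau\in X_M}q^{\ell_B(\tau)}.
\]
\end{lem}

\begin{proof}
Let $V$ be any union of blocks. For $u\in W_M$ we have $u\tau(n)\in V$ if and
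only if $\tau(n)\in V$. So Fact~\ref{f.coset} and then~\eqref{e.length} give
\begin{equation}\label{e.lift}
W_M(q)\sum_{\substack{\tau\in X_M\\ \tau(n)\in V}}q^{\ell_B(\tau)}
=\sum_{\substack{\sigma\in B_n\\ \sigma(n)\in V}}q^{\ell_B(\sigma)}
=B_{n-1}(q)\sum_{a\in V}q^{r(a)}.
\end{equation}
Apply this to $U$ and to its complement. After multiplication by the nonzero
factor $W_M(q)/B_{n-1}(q)$, the claim becomes
\[
q^{2n}(1+\dots+q^{k-1})+(q^k+\dots+q^{2n-1})=q^k(1+\dots+q^{2n-1}).
\]
Both sides equal $q^k+q^{k+1}+\dots+q^{k+2n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We use induction on $n$. The two statistics coincide on $B_1$, so let $n\ge2$.

If $\sigma(n)=i$, then $\sigma^{-1}$ has its maximum at $i$ and its minimum at
$-i$. Both sums are therefore empty unless $i$ is the largest element of its
block, which we now assume. Then $-i$ is the smallest element of its block, and
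all the inequalities defining $X_M$ that involve $i$ or $-i$ hold
automatically. Remove $i$ and $-i$ from the blocks, discard empty blocks, and
relabel by $a\mapsto a'$. This gives the blocks of some $M'\subseteq[0,n-2]$,
and $\sigma\mapsto\sigma'$ is a bijection from
$\{\sigma\in X_M\mid\sigma(n)=i\}$ onto $X_{M'}$.

The set $U:=\{a'\mid a>i,\ a\ne-i\}$ consists of the $k:=r(i)-\chi(i<0)$
largest elements of $[\pm(n-1)]$. It is a union of blocks of $M'$, because $i$
ends its block. By the definition of $\fmaj$,
\[
\fmaj(\sigma)=\chi(i<0)+\fmaj(\sigma')+2(n-1)\,\chi\bigl(\sigma'(n-1)\in U\bigr).
\]
Consequently
\begin{align*}
\sum_{\sigma\in X_M,\ \sigma(n)=i}q^{\fmaj(\sigma)}
&=q^{\chi(i<0)}\sum_{\tau\in X_{M'}}q^{\fmaj(\tau)+2(n-1)\chi(\tau(n-1)\in U)}\\
&=q^{\chi(i<0)}\sum_{\tau\in X_{M'}}q^{\ell_B(\tau)+2(n-1)\chi(\tau(n-1)\in U)}\\
&=q^{r(i)}\sum_{\tau\in X_{M'}}q^{\ell_B(\tau)}
\;=\sum_{\sigma\in X_M,\ \sigma(n)=i}q^{\ell_B(\sigma)}.
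\end{align*}
The second equality is the induction hypothesis, applied to each value of
$\tau(n-1)$. The third is Lemma~\ref{l.shift} for $B_{n-1}$, and the fourth
is~\eqref{e.length}.
\end{proof}

The main theorem is now proved. It remains to read off the explicit formulas.

\begin{proof}[Proof of Theorem~\ref{t.formula}]
As we have seen, the last entry of an element of $X_M$ is the largest element
of its block. This gives the vanishing. If $i$ is the largest element of $K$,
it also shows, by~\eqref{e.lift} with $V=K$, that the sum for $\ell_B$ equals
$q^{r(i)}[\,|K|\,]_q\,B_{n-1}(q)/W_M(q)$.

By~\eqref{e.length} we have $B_n(q)=[2n]_qB_{n-1}(q)$, and hence
$B_n(q)=[n]_q!\prod_{j=1}^n(1+q^j)$. An element of $W_M$ consists of an element
of $B_{m_1}$ and an ordinary permutation of each interval $[m_s+1,m_{s+1}]$,
$1\le s\le t$, and its length is the sum of their lengths. Since
$\sum_{\pi\in S_d}q^{\inv(\pi)}=[d]_q!$, it follows that
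$W_M(q)=B_{m_1}(q)\prod_{s=1}^t[m_{s+1}-m_s]_q!$. Therefore
\begin{equation}\label{e.total}
[2n]_q\,\frac{B_{n-1}(q)}{W_M(q)}=\frac{B_n(q)}{W_M(q)}
=\qmult{n}{\Delta M}\prod_{j=m_1+1}^{n}(1+q^j),
\end{equation}
which gives the stated value.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.classes}]
For the first assertion, sum Theorem~\ref{t.main} over $i$, and evaluate
$X_M(q)=B_n(q)/W_M(q)$ by~\eqref{e.total}. For the second, apply
inclusion--exclusion over the subsets of $M$ to Theorem~\ref{t.main}, and sum
over $i$ if $\sigma(n)$ is not prescribed.
\end{proof}

\section{Final Remarks}\label{s.final}

\subsection{Related Arguments}

Induction with a prescribed last letter is not new. Besides~\cite{ABR}, it is
used for ordinary words by Foata and Zeilberger~\cite[Section 3]{FZ}; in both
papers the step is completed by checking that a closed formula satisfies a
recurrence. In Foata's bijection~\cite{F} and its signed extension~\cite{FH},
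the step is completed by an explicit rearrangement of the letters.
Lemma~\ref{l.shift} takes the place of these computations and constructions.
Its proof cancels the factor $W_M(q)$, so it does not produce a bijection.

The ingredients of that proof are also familiar. Cyclic shifts of the alphabet
were used to study the major index by Han~\cite{H}, and the flag major index by
Adin and Roichman~\cite{AR}. The type $A$ form of~\eqref{e.lift} expresses the
known truncated geometric law for an end letter under the Mallows measure,
which underlies the $q$-shuffle of Gnedin and Olshanski~\cite{GO}. What is
offered here is the proof of Lemma~\ref{l.shift} by lifting to the whole group,
and its use in the induction. We have not found this argument in the
literature.

\subsection{The Symmetric Group}

The same argument applies to $S_n$. Replace $[\pm n]$ by $[1,n]$, the
statistics by $\inv$ and $\maj$, and the factors $2n$ and $2(n-1)$ by $n$ and
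$n-1$; omit mirror classes, the entry $-i$ and the term $\chi(i<0)$. The result
is the Foata--Sch\"utzenberger theorem with a prescribed last entry.

\end{document}
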